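\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

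\begin{document}

\title{Optimal tails for the edge rigidity of sparse random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extremal eigenvalues of a sparse random matrix are known to lie within $N^{-2/3+\epsilon}$ of a randomly shifted edge, outside an event of probability $N^{-D}$. We find the optimal form of this estimate. For the centered and normalized adjacency matrix of the Erd\H{o}s-R\'enyi graph $\mathcal G(N,p)$ with $N^{\epsilon}\le pN\le N^{1-\epsilon}$, a deviation of size $sN^{-2/3}$ from an explicit random edge has probability
\[
\exp\Big(-(1+o(1))\min\Big\{\tfrac23s^{3/2},\,(2\log2-1)pN\Big\}\Big)
\]
whenever $s\to\infty$ and $s=o(N^{2/3})$. Thus the Tracy-Widom tail persists exactly until a vertex of twice the average degree becomes more likely. The result holds for general sparse matrices with bounded entries. We also obtain the lower tail exponent $s^3/24$ for $s\le N^{c}$.
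\end{abstract}

\maketitle

\section{Introduction}

Sparse random matrices are modelled on the adjacency matrix of the \emph{Erd\H{o}s-R\'enyi graph} $\mathcal G(N,p)$ with $p\to0$, whose rows have about $pN$ nonzero entries. After centering and scaling, the eigenvalue distribution tends to the semicircle law on $[-2,2]$ once $pN\to\infty$. We study the largest eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ in the regime $N^\eps\le pN\le N^{1-\eps}$.

Erd\H{o}s, Knowles, Yau and Yin \cite{EKYY12,EKYY13} proved a local law for these matrices, and Tracy-Widom fluctuations for $pN>N^{2/3+\eps}$. Lee and Schnelli \cite{LS18} reached $pN>N^{1/3+\eps}$ by moving the edge deterministically. Below $N^{1/3}$ the position of the edge is itself random. Its leading fluctuation was found by Huang, Landon and Yau \cite{HLY20} and by He and Knowles \cite{HK21}. Jaehun Lee \cite{Lee21} then constructed corrections of all orders. They give a random edge $\widetilde{\cL}$, a polynomial in the matrix entries, such that for all fixed $k,\eps,D$ and large $N$,
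\begin{equation}\label{eq: old}
\prob\Big(\max_{i\le k}|\lambda_i-\widetilde{\cL}|\ge N^{-2/3+\eps}\Big)\le N^{-D}.
\end{equation}
Huang and Yau \cite{HY22} extended this rigidity to the bulk and proved the Tracy-Widom limit around the random edge. For rates of convergence to the Tracy-Widom law see \cite{BSX25}.

These results do not determine how likely a deviation of size $sN^{-2/3}$ is when $s\to\infty$. The right and left tails of the Tracy-Widom law have exponents $\frac23s^{3/2}$ and $\frac1{24}s^3$ \cite{RRV11}. Finite $N$ versions are available for the Gaussian ensembles \cite{BBBK24,LR10}, and Erd\H{o}s and Xu \cite{EX23} treated Wigner matrices for logarithmically large $s$. In a sparse graph there is a competing mechanism: a vertex of degree larger than $2pN$ creates an outlier \cite{ADK21,TY21}. Augeri and Basak \cite{AB23} showed that it governs deviations of order one. Their speed is $pN$, and their rate function jumps from $0$ to $2\log2-1$ at the edge.

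In this paper we determine the tail on all scales between $N^{-2/3}$ and $1$ (Theorem \ref{thm: main}). Around an explicit polynomial edge $\cL$, the exponent is the smaller of $\frac23s^{3/2}$ and the cost of one vertex of twice the average degree. This replaces \eqref{eq: old} by matching upper and lower bounds and resolves the jump in \cite{AB23}. In particular, the optimal substitute for the factor $N^\eps$ in \eqref{eq: old} is $(\frac32D\log N)^{2/3}$, up to a factor $1+o(1)$ (Corollary \ref{cor: log}).

The main tool is a recursive moment estimate, in the spirit of \cite{HLY20,Lee21,LS18}, under a measure that is tilted exponentially by an extremal eigenvalue. Estimates that fail with probability $N^{-D}$ say nothing about such a measure, so we first prove a local law for it. We control submatrices of the Green function of size nearly $pN$ with exponentially high probability, and then halve their size and the spectral scale together. As in the loop equations of \cite{BH26,HMY24}, we keep the leading terms of the moment estimate instead of bounding them. They locate the tilted eigenvalue, and this gives the constants $\frac23$ and $\frac1{24}$ without any comparison with a Gaussian ensemble.

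\section{Definitions and main results}

\subsection{Basic notions and conventions}
All limits are taken as $N\to\infty$, and all estimates are for large $N$. Constants $c,C>0$ may depend on any quantity declared fixed. We write $x\lesssim y$ for $|x|\le Cy$, $x\asymp y$ for $x\lesssim y\lesssim x$, and $x\sim y$ for $x/y\to1$.

For $v\in\C^N$ put $\av v=N^{-1}\sum_iv_i$, $|v|_p=\av{|v|^p}^{1/p}$ and $|v|_\infty=\max_i|v_i|$. Vectors are multiplied entrywise, and scalars are identified with constant vectors. The Euclidean and operator norms are denoted by $\|\cdot\|$, and $\Pi$ is the matrix with all entries $1/N$. For a vector or matrix, $\|\cdot\|_{(r)}$ is the largest norm of a submatrix with at most $r$ rows and $r$ columns.

We use the sign convention
\[
G(z)=(z-H)^{-1},\qquad m(z)=\frac1N\Tr G(z),\qquad \bG=(G_{ii})_{i\le N},
\]
and $\msc(z)$ is the root of $1-z\msc+\msc^2=0$ with $|\msc|\le1$. For an index set $S$, the minor $H^{(S)}$ is obtained by deleting the rows and columns in $S$. Its Green function is $G^{(S)}$, and $\E_S$ is the expectation conditional on $H^{(S)}$. With $X=H_{S^cS}$, the Schur complement formulas read
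\begin{equation}\label{eq: schur}
\begin{gathered}
(G_{SS})^{-1}=z-H_{SS}-X^TG^{(S)}X,\qquad G_{S^cS}=G^{(S)}XG_{SS},\\
G^{(S)}=G_{S^cS^c}-G_{S^cS}(G_{SS})^{-1}G_{SS^c}.
\end{gathered}
\end{equation}

\subsection{Main results}

\begin{definition}[Sparse random matrices]\label{def: H}
Fix $b>0$ and $K\ge1$, and let $N^b\le q\le N^{1/2-b}$. The $N\times N$ real symmetric matrix $H=(h_{ij})$ has independent centered entries up to symmetry. The off-diagonal entries have a common law, as do the diagonal entries, and
\[
|h_{ij}|\le\frac Kq,\qquad \E h_{12}^2=\frac1N,\qquad \E h_{11}^2\le\frac KN,\qquad \E h_{12}^4\ge\frac1{KNq^2}.
\]
The eigenvalues of $H$ are $\lambda_1\ge\dots\ge\lambda_N$, with orthonormal eigenvectors $\bu_1,\dots,\bu_N$.
\end{definition}

Let $V_{ij}=h_{ij}^2$ for $i\ne j$ and $V_{ii}=0$. We call $\alpha_i=\sum_jV_{ij}$ the degree of $i$. Fix an integer $\ell\ge8/b$, and let $\varphi$ be the Taylor polynomial of degree $\ell$ of
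\[
\varphi_\infty(t)=\tfrac12(\sqrt{1+4t}-1)=t-t^2+2t^3-\cdots.
\]
For $L\in\C$ and $g,w\in\C^N$ we define the \emph{self-consistent polynomials}
\begin{align*}
P_i(L,g)&\coloneqq1-Lg_i+\sum_j\varphi(V_{ij}g_ig_j),\\
P_i'(L,g,w)&\coloneqq\frac{\partial}{\partial g_i}\sum_jw_jP_j=-Lw_i+\sum_j(w_i+w_j)V_{ij}g_j\varphi'(V_{ij}g_ig_j).
\end{align*}
With $\varphi_\infty$ in place of $\varphi$, the system $P=0$ is Aomoto's equation for the diagonal Green function of a tree \cite{Ao91}. The condition $P'=0$ says that this system is degenerate, as it should be at an edge. We solve both approximately by a simplified Newton iteration.

\begin{definition}[Random edge]\label{def: edge}
Start from $(2,1,1)$ and apply $\ell$ times the map
\begin{equation}\label{eq: newton}
(L,g,w)\longmapsto\Big(L+\av P,\ \ g+P-\tfrac12\av{P+P'},\ \ w+P'-\av{P'}\Big).
\end{equation}
From now on $(\cL,g,w)$ denotes the result. The \emph{random edge} $\cL$ is a polynomial in the variables $h_{ij}^2$.
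\end{definition}

The cost of a vertex of degree $2$ is
\[
\cI\coloneqq\sup_{t\ge0}\big\{2t-\log\E e^{t\alpha_1}\big\}\asymp q^2;
\]
see Lemma \ref{lem: cramer}.

\begin{theorem}[Optimal edge rigidity]\label{thm: main}
Let $H$ be as in Definition \ref{def: H} and fix $k\ge1$. If $s\to\infty$ and $s=o(N^{2/3})$, then
\[
\log\prob\Big(\max_{i\le k}|\lambda_i-\cL|\ge sN^{-2/3}\Big)\sim\log\prob\big(\lambda_1-\cL\ge sN^{-2/3}\big)\sim-\min\Big\{\frac23s^{3/2},\,\cI\Big\}.
\]
\end{theorem}

\begin{theorem}[Lower tail]\label{thm: lower}
Let $H$ be as in Definition \ref{def: H} and fix $k\ge1$. There is $c=c(b)>0$ such that, if $s\to\infty$ and $s\le N^c$, then
\[
\log\prob\big(\lambda_k-\cL\le-sN^{-2/3}\big)\sim-\frac{s^3}{24}.
\]
\end{theorem}

At the level of polynomially small probabilities, moment assumptions suffice.

\begin{corollary}\label{cor: log}
Let $N^b\le q\le N^{1/2-b}$. Suppose that $(h_{ij})_{i\le j}$ are i.i.d., centered, of variance $1/N$, and that $\E|h_{ij}|^n\le C_nN^{-1}q^{2-n}$ for all $n\ge3$. Then, for fixed $k\ge1$ and $t>0$,
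\[
\prob\Big(\max_{i\le k}|\lambda_i-\cL|\ge(t\log N)^{2/3}N^{-2/3}\Big)=N^{-2t/3+o(1)}.
\]
\end{corollary}

\begin{remark}
Let $\mathbf A$ be the adjacency matrix of $\mathcal G(N,p)$. Then $H=(\mathbf A-\E\mathbf A)/\sqrt{Np(1-p)}$ satisfies Definition \ref{def: H} with $q^2=pN$, and $\cI\sim pN\sup_t(2t-e^t+1)=(2\log2-1)pN$. By interlacing, $(\lambda_2(\mathbf A)+p)/\sqrt{Np(1-p)}$ lies between $\lambda_2$ and $\lambda_1$. Hence Theorem \ref{thm: lower} and the upper bound in Theorem \ref{thm: main} apply to it too. For any $H$, the left edge is covered by passing to $-H$.
\end{remark}

\begin{remark}
The first iteration of \eqref{eq: newton} produces the correction $N^{-1}\sum_{i\ne j}h_{ij}^2-1$ of \cite{HLY20}. Where both \eqref{eq: old} and Theorem \ref{thm: main} apply, they give $|\cL-\widetilde{\cL}|\le N^{-2/3+\eps}$ with probability $1-N^{-D}$. We do not use or claim a finer relation between the two edges.
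\end{remark}

\begin{remark}
We do not treat $q=N^{o(1)}$. For the lower tail beyond $s=N^c$ we prove only the bound \eqref{eq: left}, which is enough for Theorem \ref{thm: main}.
\end{remark}

\section{Outline of the proof}

From now on we fix $k\ge1$ and $0<\delta<1/4$, and take a sequence $\xi$ with
\begin{equation}\label{eq: xi}
\delta q^2\le\xi\le q^2/\delta,\qquad \prob(\alpha_1\ge2-\delta)\le e^{-(1+\delta)\xi}.
\end{equation}
In the end $\xi$ will be slightly smaller than $\cI$. The lower bound on $\E h_{12}^4$ enters only through Lemma \ref{lem: cramer}. An event is \emph{negligible} if it has probability $O(e^{-(1+\delta/2)\xi})$.

\begin{definition}[Weights]
A \emph{weight} is a random variable $W=F(\lambda_k-\cL)$ such that $0<F\le1$, $\log F$ is $N^{1-b/20}$-Lipschitz, and $\E W\ge e^{-\xi}$. We write $\E_W[\,\cdot\,]=\E[W\,\cdot\,]/\E W$, and $\prob_W$ for the corresponding probability.
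\end{definition}

\begin{proposition}[Tilted local law]\label{prop: local}
The complement of the event
\begin{equation}\label{eq: rough}
\max_{i\le k}|\lambda_i-2|+|\cL-2|\le2N^{-b/4}
\end{equation}
is negligible. Moreover, fix $0<\tau\le b/30$ and $D>0$. For every weight $W$ there is an event $\cA$, invariant under permutations of the indices, with $\prob_W(\cA^c)\le N^{-D}$, on which \eqref{eq: rough} and the following hold:
\begin{enumerate}
\item $\|V-\Pi\|+|\alpha-1|_\infty\le2q^{-1/2}$.
\item $\max_{i,j}|G_{ij}(z)-\delta_{ij}\msc(z)|\le N^{-\tau/10}$ for $2-\delta/2\le\Re z\le3$ and $N^{-1+\tau}\le\Im z\le1$.
\item $|\lambda_k-\lambda_k(H^{(i)})|\lesssim N^{-1+\tau}$ and $W\lesssim\E_iW$ for every $i$.
\end{enumerate}
\end{proposition}

We now specify the weights. Let $\tau=b/3000$. Take $s\to\infty$ and a speed $a$ with
\begin{equation}\label{eq: range}
\kappa\coloneqq sN^{-2/3}\le N^{-b/5},\qquad s^{3/2}\le a\le\min\{s^3,N^\tau s^{3/2}\}.
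\end{equation}
Put
\[
x=\frac{\lambda_k-\cL}{\kappa},\qquad \rho=\frac a{N^2\kappa^2},\qquad \theta=\frac1{N\rho\sqrt\kappa}=\frac{s^{3/2}}a\le1,\qquad \gamma=\frac\rho\kappa=\frac a{s^3}\le1.
\]
Fix a smooth $f\ge0$ with $f(x)\ge c|x|-C$, whose derivatives of each positive order are bounded. We assume
\begin{equation}\label{eq: W}
W=e^{-af(x)},\qquad \E W\ge\max\{e^{-\xi},e^{-Ca}\}.
\end{equation}
Then $W$ is a weight, since $a/\kappa\le N^{1+\tau}\sqrt\kappa$. Also $\prob_W(|x|\ge t)\le e^{-a(ct-C)}$, so each moment of $x$ is bounded under $\prob_W$.

For $\omega\in\C_+$ define
\[
\sigma(\omega)\coloneqq\frac{m(\lambda_k+\rho\omega)-\av g}{\sqrt\kappa},\qquad Q(\omega)\coloneqq\sigma(\omega)^2-x-\gamma\omega-\frac{2f'(x)}\omega .
\]
With $d_i=(\lambda_k-\lambda_i)/\rho$ we have
\begin{equation}\label{eq: sigma}
\sigma(\omega)=-\frac{\av g}{\sqrt\kappa}+\theta\sum_i\frac1{\omega+d_i},\qquad |\sigma'(\omega)|\le\frac{|\Im\sigma(\omega)|}{\Im\omega}.
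\end{equation}

\begin{proposition}[Tilted recursive moment estimate]\label{prop: RME}
Assume \eqref{eq: range} and \eqref{eq: W}, and fix $\omega\in\C_+$. Let $u:\R\times\C\to\C$ be smooth, and write $|\nabla_\sigma u|=|\partial_\sigma u|+|\partial_{\bar\sigma}u|$. Suppose that $u$, each of its derivatives, and $|\sigma||\nabla_\sigma u|$ are bounded uniformly in $N$. Then, with $u=u(x,\sigma(\omega))$,
\begin{equation}\label{eq: RME}
\Big|\E_W\Big[u\Big(Q-\theta\sigma'-\frac{2\theta^2}{\omega^2}\Big)\Big]\Big|\le\frac{4\theta^2}{(\Im\omega)^2}\E_W\big[|\nabla_\sigma u||\Im\sigma|\big]+o(1)\,\E_W\big[1+|\sigma|^2\big].
\end{equation}
\end{proposition}

The estimate \eqref{eq: RME} forces $x$ to concentrate at a critical point of $f+I$, where $I$ is the Tracy-Widom tail exponent. Integrating along a family of weights then gives the tail probabilities. We prove Proposition \ref{prop: RME} in Section \ref{sec: RME}, assuming Proposition \ref{prop: local}. The latter is proved independently in Section \ref{sec: rigidity}, followed by the main results. The appendices contain the properties of $(\cL,g,w)$ and the large deviation estimates.

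\section{Recursive moment estimate}\label{sec: RME}

The proof of Proposition \ref{prop: RME} has five steps.
\begin{enumerate}
\item[Step 1.] Replace $\lambda_k$ by a smooth function of $H$ and bound derivatives.
\item[Step 2.] Reduce the vector $P(z,\bG)$ to a scalar quadratic expression by averaging against $w$.
\item[Step 3.] Bound the second moment of $P_i(z,\bG)$.
\item[Step 4.] Compute the expectation of $\av{wP(z,\bG)}$ by integration by parts.
\item[Step 5.] Remove the term caused by odd moments by expanding along a path.
\end{enumerate}
Put $\fc=b/300=10\tau$ and $\eta_*=N^{-1+\tau}$. Let $\cA$ be the intersection of the events of Proposition \ref{prop: local} for the exponents $b/30$ and $\tau$, with $D$ large. Note that $\rho\ge N^{-1+b/10}$.

\subsection{Step 1. Smoothing the eigenvalue}
Let $\varsigma(t)=1/(1+e^{-t})$ and define $\Lambda$ by
\[
\Tr\varsigma\big((H-\Lambda)/\eta_*\big)=k-\tfrac12 .
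\]
Then $|\Lambda-\lambda_k|\le\eta_*\log(2N)=o(\rho)$. Replace $\lambda_k$ by $\Lambda$ in the definitions of $x$, $W$ and $\sigma$. This changes $x$ by $o(1)$, $W$ by a factor $1+o(1)$, and $\sigma,\sigma'$ by $o(|\Im\sigma|)$. So it suffices to prove \eqref{eq: RME} after the replacement, which we keep for the rest of the section. Write
\[
z=\Lambda+\rho\omega,\quad G=G(z),\quad \Theta=m(z)-\av g,\quad \Psi=\sqrt\kappa+|\Theta|,\quad U=Wu(x,\sigma).
\]
The Ward identity gives
\begin{equation}\label{eq: ward}
N^{-2}\Tr|G|^2=\frac{|\Im\Theta|}{N\rho\Im\omega}\lesssim\sqrt\kappa\,\Psi\le\Psi^2.
\end{equation}
On $\cA$, Proposition \ref{prop: local} and Lemma \ref{lem: edge} show that $G_{ij}-\delta_{ij}$, $g_i-1$, $w_i-1$, $z-\cL$ and $\Psi$ are all $O(N^{-\fc})$.

Since $\varsigma'=\varsigma(1-\varsigma)$ and $k-\frac12$ is at distance $\frac12$ from the integers, $\Tr\varsigma'((H-\Lambda)/\eta_*)\ge\frac14$. The matrix gradient $\nabla\Lambda$ is $\varsigma'((H-\Lambda)/\eta_*)$ divided by its trace. It is positive, has trace one, and gives mass at most $4/N$ to the eigenvalues farther than $2\eta_*\log N$ from $\Lambda$. Hence
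\begin{equation}\label{eq: grad}
\Tr(G^j\nabla\Lambda)=(1+o(1))(\rho\omega)^{-j},\qquad j=1,2.
\end{equation}

Let $S$ be an index set of fixed size. We regard $B=H_{SS}$ as a variable in the box $\{|B_{ij}|\le K/q\}$. Let $\cA_S$ be the event that $\cA$ has positive probability conditional on the entries outside $B$. It does not depend on $B$, and it contains $\cA$ almost surely.

\begin{lemma}\label{lem: deriv}
Let $M=(G_{SS})^{-1}$, and let $\partial$ be a derivative of fixed positive order in the entries of $B$, acting also on $z$. On $\cA_S$, the quantities $W$ and $\Psi$ vary by bounded factors over the box, and throughout the box
\begin{gather*}
M=1+O(N^{-\fc}),\qquad \|(G^2)_{SS}\|\lesssim N^{1+\tau}\Psi^2,\\
\partial\Lambda=O(\eta_*),\qquad \partial(M+B)=O(N^{2\tau}\Psi^2),\qquad \partial U=O(N^{2\tau}\Psi W).
\end{gather*}
\end{lemma}

\begin{proof}
Some point of the box belongs to $\cA$. For fixed $z'$, the matrix $G_{SS}(z')^{-1}+B$ does not depend on $B$. So the local law for $G_{SS}$ extends to the box, with an additional error $O(1/q)$. By Weyl's inequality $\lambda_1,\Lambda=2+o(1)$ on the box.

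Let $\Phi(B,t)=\Tr\varsigma(H/\eta_*-t)$. At $t=\Lambda/\eta_*$ we have $|\partial_t\Phi|\ge\frac14$ and $|\partial_t^j\Phi|\lesssim|\partial_t\Phi|$, because $|\varsigma^{(j)}|\lesssim\varsigma'$. A derivative of $\Phi$ that involves $B$ is, up to a constant factor, a $B$-derivative (possibly of order zero) of an entry of
\[
\frac1{2\pi\ii\eta_*}\oint\varsigma^{(j)}(z'/\eta_*-t)\,G_{SS}(z')\,dz',\qquad j\ge1,
\]
where the contour consists of the lines $\Im z'=\pm\eta_*$. The $B$-derivatives of $G_{SS}$ are polynomials in its entries, and $\varsigma^{(j)}$ decays exponentially. So these derivatives of $\Phi$ are $O(1)$. Implicit differentiation gives $\partial\Lambda=O(\eta_*)$.

The bound on $M$ follows. By Lemma \ref{lem: edge}, $\partial\cL$ and $\partial\av g$ are $O(1/N)$. Thus $a\,\partial x=O(N^{2\tau}\sqrt\kappa)$, and $W$ varies by a bounded factor. So does $\Psi$: by interlacing, $m$ at a fixed point changes by $O(1/(N\rho))=O(\sqrt\kappa)$, and the motion of $z$ changes it by $o(|\Im m|)$.

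The local law at scale $\eta_*$ gives $\bu_j(i)^2\lesssim\eta_*$ for $i\in S$ and $\lambda_j\ge2-\delta/2$. Therefore
\[
\|(|G|^2)_{SS}\|\lesssim1+\eta_*\Tr|G|^2\lesssim N^{1+\tau}\sqrt\kappa\,\Psi .
\]
By \eqref{eq: schur}, $M+B=z-X^TG^{(S)}(z)X$ depends on $B$ only through $z$, and $G^{(S)}X=G_{S^cS}M$. So its $j$-th derivative in $z$ is $O(\rho^{1-j}N^{1+\tau}\sqrt\kappa\Psi)$. This bounds $\partial(M+B)$.

Finally, $\partial_zm=-N^{-1}\Tr G^2$ and $\partial m/\partial B_{ij}=(2-\delta_{ij})N^{-1}(G^2)_{ij}$ at fixed $z$. In the bounds above, each further derivative in $B$ costs $O(1)$, and each further derivative through $z$ costs $O(\eta_*/\rho+N^{2\tau}\Psi^2)=O(1)$. Hence $\partial\Theta=O(N^\tau\sqrt\kappa\Psi)$, that is, $\partial\sigma=O(N^\tau\Psi)$. The chain rule now bounds $\partial U$.
\end{proof}

Below, expectations are restricted to $\cA$ when we use exchangeability of the indices, and to $\cA_S$ when we integrate entries of $B$. All integrands are $O(N^CW)$ on these events, with $C$ independent of $D$. Changing the restriction therefore costs $O(N^{-2}\E W)$, and we omit the indicators. Put
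\[
\cR=\E\big[W(\Psi^2+\kappa|x|)\big],
\]
and write $X\approx Y$ if $X-Y=O(N^{-\fc/2}\cR)$. By exchangeability, \eqref{eq: ward} and Lemma \ref{lem: deriv},
\begin{equation}\label{eq: second}
\E\big[W|G_{ij}|^2\big]\lesssim\cR\quad(i\ne j),\qquad \E\big[Wh_{ij}^2\big]\lesssim\frac{\E W}N\le N^{-1/3}\cR .
\end{equation}

\subsection{Step 2. Reduction to a scalar equation}
Let $\varepsilon=-P(z,\bG)$ and $\Delta=\bG-g$, so that $\av\Delta=\Theta$. Let $\mathsf J$ be the Jacobian of $P(\cL,\cdot)$ at $g$. On $\cA$, Taylor expansion gives
\begin{equation}\label{eq: taylor}
-\varepsilon_i=P_i(\cL,g)-(z-\cL)G_{ii}+(\mathsf J\Delta)_i+\Delta_i(V\Delta)_i+O\Big(\sum_jV_{ij}^2(|\Delta_i|^2+|\Delta_j|^2)\Big).
\end{equation}
By Lemma \ref{lem: edge}, $|P(\cL,g)|_2+|P'(\cL,g,w)|_2\lesssim N^{-2}$. Since $\|\mathsf J+1-\Pi\|+|\Delta|_\infty\lesssim N^{-\fc}$, we get from \eqref{eq: taylor}
\[
|\Delta|_2\lesssim|\Theta|+|\varepsilon|_2+|z-\cL|+N^{-2}.
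\]
Now average \eqref{eq: taylor} against $w$. We have $\av{w\,\mathsf J\Delta}=\av{P'\Delta}=O(N^{-2})$ and $\av{w\Delta\,V\Delta}=\Theta^2+O(N^{-\fc}|\Delta|_2^2)$. Hence
\begin{equation}\label{eq: scalar}
\Theta^2-(z-\cL)+\av{w\varepsilon}=O\big(N^{-\fc}(\Psi^2+\kappa|x|+|\varepsilon|_2^2)\big).
\end{equation}

\subsection{Step 3. The second moment of $\varepsilon$}
From $zG_{ii}-1=\sum_jh_{ij}G_{ij}$ we obtain
\[
\varepsilon_i=h_{ii}G_{ii}+\sum_{j\ne i}e_{ij}+O(N^{-2}),\qquad e_{ij}\coloneqq h_{ij}G_{ij}-\varphi_\infty(h_{ij}^2G_{ii}G_{jj}).
\]
Take $S=\{1,2\}$ and $h=h_{12}$. Then $M_{12}=-h-\zeta$, where
\[
\zeta=\zeta_{12}\coloneqq\sum_{l,l'\notin S}h_{1l}G^{(S)}_{ll'}h_{l'2}.
\]
With $\mathsf d=M_{11}M_{22}-(h+\zeta)^2$ we have
\[
G_{12}=\frac{h+\zeta}{\mathsf d},\qquad G_{11}G_{22}=\frac{M_{11}M_{22}}{\mathsf d^2},\qquad G_{11}G^{(1)}_{22}=\frac1{\mathsf d}.
\]
In particular,
\begin{equation}\label{eq: zeta}
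\zeta=(1+O(N^{-\fc}))G_{12}-h,\qquad \E\big[W|\zeta|^2\big]\lesssim\cR .
\end{equation}

Thus $e_{12}$ is a holomorphic function of $(h,\zeta,M_{11},M_{22})$ near $(0,0,1,1)$. It vanishes at $h=0$. It also vanishes at $\zeta=0$, because $\varphi_\infty(t+t^2)=t$. So $e_{12}=h\zeta\Upsilon$, where $\Upsilon$ is holomorphic and invariant under $(h,\zeta)\mapsto(-h,-\zeta)$. Expansion gives
\begin{equation}\label{eq: upsilon}
\Upsilon=\frac1{M_{11}M_{22}}+\frac{\zeta^2+h\zeta-h^2}{(M_{11}M_{22})^2}+O(|h|^4+|\zeta|^4).
\end{equation}
Likewise $e_{12}-h\zeta/\mathsf d$ is divisible by $h^2\zeta$. By \eqref{eq: schur},
\[
\sum_{j\ne1}h_{1j}G^{(1)}_{jj}\zeta_{1j}=Z(z),\qquad Z(z')\coloneqq\sum_{j\ne l}h_{1j}G^{(1)}_{jl}(z')h_{l1}.
\]
Since $\alpha_1\lesssim1$, the Cauchy-Schwarz inequality yields
\[
|\varepsilon_1|^2\lesssim h_{11}^2+|Z(z)|^2+\sum_{j\ne1}h_{1j}^2|\zeta_{1j}|^2+N^{-4}.
\]
By Lemma \ref{lem: deriv}, $\zeta$ varies by $O(N^{2\tau}\Psi^2)$ with $h$. So $N\E[Wh^2|\zeta|^2]\lesssim\cR$.

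It remains to treat $Z(z)$. Let $Y$ be the mean of $|Z|^2$ over the circle of radius $\rho\Im\omega/2$ about $z_1=\lambda_k(H^{(1)})+\rho\omega$. On $\cA$ we have $z-z_1=o(\rho)$, so $|Z(z)|^2\lesssim Y$ by Cauchy's formula. As $z_1$ depends only on $H^{(1)}$,
\[
\E_1Y\lesssim N^{-2}\Tr|G^{(1)}(z_1)|^2 .
\]
This is always $O(N)$. On $\cA$ it is $O(\Psi^2)$, by interlacing and \eqref{eq: ward}. Part (3) of Proposition \ref{prop: local} gives $\E[W\mathbf 1_{\cA}Y]\lesssim\E[(\E_1W)Y]=\E[W\,\E_1Y]\lesssim\cR$. Altogether $\E[W|\varepsilon|_2^2]\lesssim\cR$, and \eqref{eq: scalar} becomes
\begin{equation}\label{eq: reduced}
\E\big[U(\Theta^2-(z-\cL))\big]+\E[Uw_1\varepsilon_1]\approx0 .
\end{equation}

\subsection{Step 4. Extracting the main contribution}
We use the zero bias identity \cite{GR97}
\begin{equation}\label{eq: zero bias}
N\E[h\phi(h)]=\int\phi'(t)\,\mu(dt),\qquad \mu(dt)=N\E[h\mathbf 1_{h>t}]\,dt,
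\end{equation}
where $\mu$ is a probability measure on $[-K/q,K/q]$. Its analogue for $h_{11}$ gives $\E[Uw_1h_{11}G_{11}]=O(\E W/N)\approx0$. By \eqref{eq: zero bias}, $N\E[Uw_1e_{12}]$ is the expectation of the $\mu$-average over $h=t$ of
\begin{equation}\label{eq: three}
\zeta w_1\Upsilon\,\partial_hU+Uw_1\Upsilon\,\partial_h\zeta+U\zeta\,\partial_h(w_1\Upsilon).
\end{equation}
Here $w_1\Upsilon=1+O(N^{-\fc})$. By Lemma \ref{lem: deriv} and \eqref{eq: zeta}, we may evaluate $U,\partial_hU,\zeta,\partial_h\zeta,M_{11},M_{22}$ at the actual entry $h$ instead of at $t$. Since $|h-t|\lesssim1/q$, the total error is $O(N^{4\tau}\cR/q)$.

Let $\nabla U$ be the matrix gradient of $U$ with $\cL$ and $\av g$ held fixed. These two depend on $h$ through $h^2$, so their $h$-derivatives are $O(1/(Nq))$. Hence
\[
\partial_hU=2(\nabla U)_{12}+O(N^{2\tau}\Psi W/q).
\]
Next, $\partial_zM=M(G^2)_{SS}M$ and $\partial_hz=2(\nabla\Lambda)_{12}$ give
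\[
\partial_h\zeta=-2(G^2)_{12}(\nabla\Lambda)_{12}+O(N^{2\tau-\fc}\Psi^2).
\]
In the last term of \eqref{eq: three} we expand in $\zeta$. By \eqref{eq: upsilon}, the $\mu$-average of $\partial_h(w_1\Upsilon)$ is
\[
A+(1+O(N^{-\fc}))\zeta+O(N^{2\tau}\Psi^2),\qquad A\coloneqq\int\partial_t\big[w_1|_{h=t}\,\Upsilon(t,0,M_{11},M_{22})\big]\mu(dt),
\]
where $M_{11},M_{22}$ are not differentiated.

Now use \eqref{eq: second} and \eqref{eq: zeta} to replace $\zeta$ by $G_{12}$ in the terms without $A$, and average over pairs $i\ne j$. The missing terms $i=j$ contribute $O(N^{-1}W)$, by Lemma \ref{lem: deriv}. We obtain
\begin{equation}\label{eq: main contribution}
\E[Uw_1\varepsilon_1]\approx\frac1{N^2}\E\big[U\Tr G^2-2U\Tr(G^2\nabla\Lambda)+2\Tr(G\nabla U)\big]+\frac{N-1}N\E[UA\zeta].
\end{equation}

\subsection{Step 5. Expansion along a path}
We claim that
\begin{equation}\label{eq: odd}
\E[UA\zeta]\approx0 .
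\end{equation}
As in \cite{HK21,Lee21}, the idea is that each expansion of the off-diagonal factor gains $1/q$. The bracket in the definition of $A$ is even in $t$. Hence $qA$ is a bounded holomorphic function of $(M_{11},M_{22})$ near $(1,1)$ and of any fixed number of the $V_{ij}$ near $0$.

For $j\ge2$ write $[j]=\{1,\dots,j\}$ and
\[
\zeta_j=\sum_{l,l'>j}h_{jl}G^{([j])}_{ll'}h_{l'1},\qquad A_j=A\prod_{i=3}^jG^{([i-1])}_{ii},\qquad Y_j=UA_j\prod_{i=3}^j(N-i+1)h_{i-1,i}.
\]
Thus $Y_2\zeta_2=UA\zeta$. By \eqref{eq: schur}, the part of $\zeta_j$ with $l=j+1$ is $h_{j,j+1}G^{([j])}_{j+1,j+1}(h_{j+1,1}+\zeta_{j+1})$. Since $Y_j$ is symmetric in the indices larger than $j$,
\[
\E[Y_j\zeta_j]=\E[Y_{j+1}\zeta_{j+1}]+\E[Y_{j+1}h_{j+1,1}].
\]
Apply \eqref{eq: zero bias} to $h_{23},\dots,h_{j,j+1}$ and $h_{j+1,1}$. This shows that the last term is $O(\E W/N)$. It remains to bound $\E[Y_n\zeta_n]$ for $n=\ell+2$.

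Take $S=[n]$ from now on, and call $h_{23},\dots,h_{n-1,n}$ the path entries. By \eqref{eq: zero bias} it suffices to bound the mixed derivative $\partial_{h_{23}}\cdots\partial_{h_{n-1,n}}(UA_n\zeta_n)$ on the box. A superscript $0$ means that the path entries are set to zero. Let $O$ be the off-diagonal part of $M^0$, and put $\beta=\|O\|+|h_{1n}|$. By Lemma \ref{lem: deriv},
\[
U=U^0+O(N^{2\tau}\Psi W),\qquad \zeta_n=\zeta_n^0+O(N^{2\tau}\Psi^2),\qquad M=\diag M^0-(B-B^0)+O(\beta+N^{2\tau}\Psi^2).
\]
The error bounds hold for all derivatives in the path entries as well, and $|\zeta_n^0|\le\beta$.

By \eqref{eq: schur}, $qA_n$ is a bounded holomorphic function of $M$ near the identity and of the squares of the path entries. It is unchanged when $M$ is conjugated by a diagonal matrix of signs. Such a conjugation of $\diag M^0-(B-B^0)$ can flip any one path entry while fixing the others. So with this matrix in place of $M$, the function $qA_n$ is even in each of the $\ell$ path entries, and its mixed derivative is $O(q^{-\ell})=O(\Psi)$. We conclude that
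\[
|\E[Y_n\zeta_n]|\lesssim q^{-1}\E\big[W\big(\beta(\beta+N^{2\tau}\Psi)+N^{2\tau}\Psi^2\big)\big].
\]
Finally $\beta\lesssim N^{2\tau}\Psi^2+\sum_{i<j\le n}(|G_{ij}|+|h_{ij}|)$. So \eqref{eq: odd} follows from \eqref{eq: second}.

\subsection{Proof of Proposition \ref{prop: RME}}
By \eqref{eq: reduced}, \eqref{eq: main contribution} and \eqref{eq: odd},
\[
\E\Big[U\Big(\Theta^2-(z-\cL)+\frac{\Tr G^2-2\Tr(G^2\nabla\Lambda)}{N^2}\Big)+\frac2{N^2}\Tr(G\nabla U)\Big]\approx0 .
\]
The integrand is $O(N^CW)$ everywhere, so the restriction to $\cA$ may be removed. We have
\begin{gather*}
\nabla U=W\Big[\frac{\partial_xu-af'u}\kappa\nabla\Lambda+\partial_\sigma u\,\nabla\sigma+\partial_{\bar\sigma}u\,\overline{\nabla\sigma}\Big],\qquad \nabla\sigma=\frac{G^2-(\Tr G^2)\nabla\Lambda}{N\sqrt\kappa},\\
\frac{\Tr G^2}{N^2\kappa}=-\theta\sigma',\qquad \frac{\Tr|G|^2}{N^2\kappa}=\frac{\theta|\Im\sigma|}{\Im\omega}.
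\end{gather*}
Divide by $\kappa\E W$ and use \eqref{eq: grad}. The term with $f'$ gives $-2uf'/\omega+o(1)$, and the term with $\partial_xu$ is $O(1/a)$. The trace norm of $\nabla\sigma$ is at most $2\Tr|G|^2/(N\sqrt\kappa)$, and $\|G\|\le1/(\rho\Im\omega)$. This gives the first term on the right of \eqref{eq: RME}. Since $\cR\lesssim\kappa\,\E W\,\E_W[1+|\sigma|^2]$, the proof is complete. \qed

\section{Local law and edge rigidity}\label{sec: rigidity}

\subsection{The tilted local law}
In this subsection $0<\tau\le b/30$ is arbitrary, and $\eta_r=rN^{-1+\tau}/4$. The next two lemmas are proved in Appendix \ref{app: LDE}.

\begin{lemma}\label{lem: omega}
For a large constant $C_0$, the following event $\Omega$ has negligible complement:
\begin{gather*}
\max_i\alpha_i\le2-\delta,\qquad \|H\|\le C_0,\qquad \lambda_k\ge2-N^{-b/4},\\
\|V-\Pi\|\le q^{-1/2},\qquad \max_i\sum_jV_{ij}|\alpha_j-1|\le3q^{-1/4}.
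\end{gather*}
Moreover, $\|H\|\le2+q^{-1/3}$ with probability $1-o(1)$.
\end{lemma}

\begin{lemma}\label{lem: LDE}
Fix $\Gamma,D>0$. Let $|S|\le r\le q^2$ and $\Im z\ge\eta_r$. Condition on $H^{(S)}$, and suppose that $\|G^{(S)}(z)\|_{(r)}\le\Gamma$. Then, with probability at least $1-N^{-Dr}$,
\begin{equation}\label{eq: LDE}
\Big\|(G_{SS})^{-1}-\diag\Big(z-\sum_{j\notin S}V_{ij}G^{(S)}_{jj}\Big)_{i\in S}\Big\|\le\eps_r\coloneqq C\Big(\frac{\sqrt r}q+N^{-\tau/4}\Big).
\end{equation}
\end{lemma}

Let $r$ run over the powers of two from $4$ to some $r_0\asymp q^2/\sqrt{\log N}$, so that $\eps_r=o(1)$. Put
\[
\mathcal D_r=\{2-\delta/2\le\Re z\le C_0+6,\ \eta_r\le\Im z\le100/\delta\},\qquad \Gamma=8/\delta+(8/\delta)^2(C_0+10).
\]
Let $\cA_r$ be the event that $\Omega$ holds and that \eqref{eq: LDE} holds for all $|S|\le r$ and all $z$ in an $N^{-10}$-grid of $\mathcal D_r$ for which $\|G^{(S)}(z)\|_{(r)}\le\Gamma$. There are at most $N^{7r}$ pairs $(S,z)$. The quantities below are $O(N^2)$-Lipschitz in $z$, so estimates pass between the grid and $\mathcal D_r$.

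\begin{lemma}\label{lem: bootstrap}
On $\cA_r$, for all $z\in\mathcal D_r$, we have $|m-\msc|\lesssim\sqrt{\eps_r}$ and
\[
\mathcal E(z)\coloneqq\max_{|S|\le r}\big\|(G_{SS})^{-1}-\diag(z-\alpha_i\msc)_{i\in S}\big\|\lesssim\sqrt{\eps_r}.
\]
Also $\|G_{SS}\|\le4/\delta$, $\|G^{(S)}\|_{(r)}\le\Gamma$ and $G^{(S)}_{jj}=G_{jj}+o(1)$ for $|S|\le r$ and $j\notin S$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E(z)\le\delta/4$. Since $\Re(z-\alpha_i\msc)\ge\delta/2$, we have $\|G_{SS}\|\le4/\delta$. Splitting index sets into halves gives $\|G\|_{(r)}\le8/\delta$. Then $\|G^{(S)}\|_{(r)}\le\Gamma$, by \eqref{eq: schur} if $\Im z\le1$ and trivially otherwise. So \eqref{eq: LDE} holds for all $|S|\le r$, and each $G_{SS}$ is within $O(\eps_r)$ of a diagonal matrix. Splitting again, $\|G_{jS}\|\lesssim\eps_r$ for $j\notin S$, and so $G^{(S)}_{jj}=G_{jj}+O(\eps_r^2)$. As $\sum_{j\in S}V_{ij}\lesssim\eps_r^2$, we get
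\begin{equation}\label{eq: vector}
(G_{SS})^{-1}=\diag\big(z-(V\bG)_i\big)_{i\in S}+O(\eps_r).
\end{equation}
Take $S=\{i\}$, multiply by $G_{ii}$ and average over $i$. This gives $(m-\msc)(m-1/\msc)=1-zm+m^2=O(\eps_r)$.

At $\Im z=100/\delta$ the bound \eqref{eq: LDE} holds unconditionally and gives $\mathcal E\le\delta/8$. There $m$ is far from $1/\msc$. Suppose now that $\mathcal E\le\delta/4$ on the vertical segment from this height down to $z$. The distance $|\msc-1/\msc|=|z^2-4|^{1/2}$ increases with $\Im z$. So continuity along the segment gives $|m-\msc|\lesssim\sqrt{\eps_r}$.

Let $g_i^0=1/(z-\alpha_i\msc)$, so that $|g_i^0-\msc|\lesssim|\alpha_i-1|$. On $\Omega$ both $|V(g^0-\msc)|_\infty$ and $\av{g^0}-\msc$ are $O(q^{-1/4})=O(\eps_r)$. By \eqref{eq: vector}, the vector $y=\bG-g^0$ therefore satisfies
\[
|y-Ty|_\infty\lesssim\sqrt{\eps_r},\qquad T=\diag(G_{ii}g_i^0)(V-\Pi).
\]
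On $\ell^\infty$ the norm of $T$ is $O(1)$, and that of $T^n$ is at most $\sqrt N(Cq^{-1/2})^n\le\frac12$ for a fixed $n>1/b$. Hence $|y|_\infty\lesssim\sqrt{\eps_r}$, and \eqref{eq: vector} gives $\mathcal E(z)\lesssim\sqrt{\eps_r}=o(1)$. By continuity, $\mathcal E$ never reaches $\delta/4$ on $\mathcal D_r$.
\end{proof}

We also need two deterministic bounds:
\begin{equation}\label{eq: minor}
\|(\bu_i)_S\|^2\le\eta\|G_{SS}(\lambda_i+\ii\eta)\|,\qquad 0\le\lambda_k-\lambda_k(H^{(S)})\le12\|H\|\sum_{i\le k}\|(\bu_i)_S\|^2 .
\end{equation}
The first follows from the spectral theorem. For the second, call the sum $\varpi$; we may assume $\varpi\le\frac12$. Let $v$ be a unit vector in the span of $\bu_1,\dots,\bu_k$. Then $(H-\lambda_k)v$ is in the same span, and so $v'=v-v_S$ satisfies $v'^T(H-\lambda_k)v'\ge-6\|H\|\varpi$ and $\|v'\|^2\ge\frac12$. Now apply the min-max principle.

The next lemma transfers conditional estimates from $\prob$ to $\prob_W$.

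\begin{lemma}\label{lem: resample}
If $W$ is a weight and $|S|\le r$, then $W\le2e^r\,\E_SW$ on $\cA_r$.
\end{lemma}

\begin{proof}
Fix $H\in\cA_r$. Let $H'$ be obtained by replacing the rows and columns in $S$ with those of an independent copy $\widetilde H$. With probability at least $\frac12$ the following hold: $\|\widetilde H\|\le3$; all degrees of $\widetilde H$ are at most $2$; the bound \eqref{eq: LDE} holds for $H'$ and $S$ on the grid; and on the grid
\[
\sum_{j\notin S}\widetilde h_{ij}^2G^{(S)}_{jj}=\frac1N\Tr G^{(S)}+o(1)=\msc+o(1),\qquad i\in S.
\]
Here we used Lemmas \ref{lem: omega}--\ref{lem: bootstrap} and Bernstein's inequality. In that case $\|H'\|\le C_0+6$, and $(G'_{SS})^{-1}=1/\msc+o(1)$ on $\mathcal D_r$.

By \eqref{eq: minor}, $\lambda_k(H)-\lambda_k(H^{(S)})\lesssim\eta_r$. So $\lambda_k(H')\ge\lambda_k(H^{(S)})\ge2-o(1)$, and \eqref{eq: minor} gives the same bound for $H'$. By Lemma \ref{lem: edge}, $|\cL(H)-\cL(H')|\lesssim r/N$. Hence $|\log W(H)-\log W(H')|\le CN^{1-b/20}\eta_r\le r$.
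\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: local}]
Take $D$ large in Lemma \ref{lem: LDE}. Since $r_0\log N/q^2\to\infty$, the complement of $\cA_{r_0}$ is negligible.

On $\Omega$, Lemma \ref{lem: edge} gives $\cL=2+O(q^{-1/2})$. So for \eqref{eq: rough} it remains to exclude $\lambda_1>2+N^{-b/4}$. We use the flatness of $\bu_1$; a related idea appears in \cite{AB23}. Let $H\in\cA_{r_0}$ have $\lambda_1>2+N^{-b/4}$. By \eqref{eq: minor}, the $r_0$ largest of the numbers $\bu_1(i)^2$ have sum $O(\eta_{r_0})=o(N^{-b/4})$. Put $\beta_i=0$ for these indices and $\beta_i=\bu_1(i)^2$ for the others. Then $\|\beta\|^2\le\max_i\beta_i\lesssim N^{-1+\tau}$.

The event $\mathcal B=\{\lambda_1\le2+\frac12N^{-b/4}\}$ has probability at least $\frac12$. For $H'\in\mathcal B$, let $S$ be the set of $i$ with $(h_{ij})_{j\le i}\ne(h'_{ij})_{j\le i}$. Then $H^{(S)}=H'^{(S)}$, so \eqref{eq: minor} forces $\sum_{i\in S}\beta_i\gtrsim N^{-b/4}$. Apply Talagrand's inequality \eqref{eq: talagrand} to the independent vectors $(h_{ij})_{j\le i}$. The set of such $H$ has probability at most $2\exp(-cN^{1-\tau-b/2})$, so it is negligible.

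A negligible event has $\prob_W$-probability $O(e^{-\delta\xi/2})$. Let $\mathcal F$ be the event that a given pair $(S,z)$ violates the condition defining $\cA_r$. By Lemmas \ref{lem: resample} and \ref{lem: LDE},
\[
\E[W\mathbf 1_{\cA_{2r}}\mathbf 1_{\mathcal F}]\le2e^{2r}\,\E[(\E_SW)\mathbf 1_{\mathcal F}]\le2e^{2r}N^{-Dr}\,\E W .
\]
Thus $\prob_W(\cA_{2r}\setminus\cA_r)\le N^{-(D-8)r}$. Summing over $r$ gives $\prob_W(\cA_4^c)\le N^{-2D}$. In the same way, Lemma \ref{lem: resample} and Bernstein's inequality give $\prob_W(\cA_4\cap\{|\alpha_i-1|>q^{-1/2}\})\lesssim e^{-cq}$.

Let $\cA$ be the intersection of $\cA_4$, the event \eqref{eq: rough} and $\{|\alpha-1|_\infty\le q^{-1/2}\}$. Then (1) holds. Part (2) follows from Lemma \ref{lem: bootstrap}, since $\sqrt{\eps_4}\lesssim N^{-\tau/8}$. Part (3) follows from \eqref{eq: minor} and Lemma \ref{lem: resample}.
\end{proof}

\subsection{Location of the tilted eigenvalue}
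We return to $\tau=b/3000$.

\begin{proposition}\label{prop: location}
Assume \eqref{eq: range} and \eqref{eq: W}. Let $x_0$ belong to the support of a subsequential limit of the law of $x$ under $\prob_W$.
\begin{enumerate}
\item If $k=1$ and $a=s^{3/2}$, then $x_0\ge0$ and $-f'(x_0)\le\sqrt{x_0}\le|f'(x_0)|$.
\item If $a=s^3$, then $f'(x_0)=\frac18\min\{x_0,0\}^2$.
\item If $\theta\to0$ and $\gamma\to0$, then $x_0\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking $u=\bar\sigma^2/(1+|\sigma|^2)$ in \eqref{eq: RME} shows that $\E_W|\sigma(\omega)|^2\lesssim1$ for each fixed $\omega$. Since $d_i\ge0$ for $i\ge k$, the representation \eqref{eq: sigma} gives
\begin{equation}\label{eq: im}
|\Im\sigma(y+\ii\eps)|\le(1+y^{-2})\,\eps\,|\Im\sigma(\ii)|+(k-1)\theta/\eps,\qquad y,\eps>0.
\end{equation}
Below, $\chi$ is a smooth function of compact support with $0\le\chi\le1$.

(1) Here $\theta=1$ and $\gamma\to0$. Take $u=\chi(x)$ and $\omega=y+\ii\eps$ with $\eps<y$. As $d_1=0$ and all $d_i\ge0$, we have $\Re(-\sigma')\ge\Re\omega^{-2}$. Also $\Re\sigma^2\ge-(\Im\sigma)^2$. So \eqref{eq: RME} and \eqref{eq: im} give
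\[
\E_W\big[\chi(x)\big(x+2f'(x)\Re\omega^{-1}+\Re\omega^{-2}\big)\big]\ge-C_y\eps^2-o(1).
\]
Let $N\to\infty$ and then $\eps\to0$. We get $x_0+2f'(x_0)/y+1/y^2\ge0$ for all $y>0$. Hence $x_0\ge0$ and $-f'(x_0)\le\sqrt{x_0}$.

For the last inequality let $\chi$ be supported in $(0,\infty)$. Take $\omega=\ii\eta$ with $\eta$ large and fixed, and $u=\chi(x)\bar Q(|Q|^2+\eta^{-3})^{-1/2}$. For $x>0$,
\begin{equation}\label{eq: elementary}
|\sigma^2-x|^2=(|\sigma|^2-x)^2+4x(\Im\sigma)^2,\qquad |\sigma^2-x|=|\sigma-\sqrt x||\sigma+\sqrt x|\ge|\sigma||\Im\sigma|.
\end{equation}
So $(1+|\sigma|)|\Im\sigma|\le C(|Q|+1/\eta)$ on the support of $\chi$, with $C$ independent of $\eta$. We have $uQ\ge\chi\cdot(|Q|-\eta^{-3/2})$, and therefore \eqref{eq: RME} yields
\begin{align*}
\E_W[\chi|Q|]&\le\eta^{-3/2}+\frac{\E_W[\chi|\Im\sigma|]}\eta+\frac2{\eta^2}+\frac C{\eta^2}\E_W\frac{\chi|\sigma||\Im\sigma|}{(|Q|^2+\eta^{-3})^{1/2}}+o(1)\\
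&\le C\eta^{-3/2}+C\eta^{-1}\E_W[\chi|Q|]+o(1).
\end{align*}
Thus $\E_W[\chi|Q|]\le C\eta^{-3/2}+o(1)$. On the other hand $|\Im\sigma(\ii\eta)|\ge1/\eta$, because $d_1=0$. By \eqref{eq: elementary}, $|Q|\ge2(\sqrt x-|f'(x)|)/\eta-o(1)$. It follows that
\[
\limsup_N\E_W\big[\chi(x)(\sqrt x-|f'(x)|)_+\big]\le C\eta^{-1/2}.
\]
Letting $\eta\to\infty$ proves (1).

(2), (3) Here $\theta\to0$, and $\gamma$ tends to $\gamma_0=1$ or $\gamma_0=0$. The choice $u=\chi(x)\bar Q(|Q|^2+1)^{-1/2}$ shows that $Q(\omega)\to0$ in $\prob_W$-probability for each $\omega$. So along a subsequence we can pick realizations with $x\to x_0$ and with $Q\to0$ on a countable dense subset of $\C_+$ containing $\ii$. The functions $\sigma$ map $\C_+$ into the lower half-plane and are bounded at $\ii$, so they form a normal family. A limit $\sigma_0$ satisfies
\[
\sigma_0(\omega)^2=x_0+\gamma_0\omega+2f'(x_0)/\omega .
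\]
By \eqref{eq: im} and reflection, $\sigma_0$ extends across $(0,\infty)$, where it is real and nonincreasing. So the right side is nonnegative on $(0,\infty)$. This proves (3).

In case (2) it follows that $f'(x_0)\ge0$, and that $x_0\ge0$ if $f'(x_0)=0$. If $f'(x_0)>0$, then $\sigma_0^2\to\infty$ at both ends of $(0,\infty)$, so the monotone function $\sigma_0$ has a zero. The minimum $x_0+\sqrt{8f'(x_0)}$ of $\sigma_0^2$ is therefore $0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proposition}\label{prop: tails}
Assume \eqref{eq: xi}, and let $s\to\infty$ and $\kappa=sN^{-2/3}$. Then
\begin{align}
\prob(\lambda_1-\cL\ge\kappa)&\le\exp\big(-(\tfrac23-o(1))s^{3/2}\big)+Ne^{-\xi},\label{eq: right}\\
\prob(\lambda_k-\cL\le-\kappa)&\le\exp\big(-(1-o(1))\min\{\tfrac1{24}s^3,\tfrac12N^{\tau/2}s^{3/2}\}\big)+Ne^{-\xi}.\label{eq: left}
\end{align}
The first probability is at least $\exp(-(\frac23+o(1))s^{3/2})$ if $\frac23s^{3/2}\le(1-2\delta)\xi$. The second is at least $\exp(-(\frac1{24}+o(1))s^3)$ if $s\le N^{\tau/3}$.
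\end{proposition}

\begin{proof}
By \eqref{eq: rough} we may assume $\kappa\le N^{-b/5}$. We treat two cases together:
\begin{align*}
&\text{right tail:}&&k=1,&&v=x,&&a=s^{3/2},&&I(v)=\tfrac23v^{3/2};\\
&\text{left tail:}&&s^{3/2}\le N^\tau,&&v=-x,&&a=s^3,&&I(v)=\tfrac1{24}v^3.
\end{align*}
Fix $0<\eps<\frac14$ and a smooth convex $\psi$ with $\psi=0$ on $(-\infty,0]$ and $\psi'=1$ on $[\eps,\infty)$. For $t>0$ let
\[
f_t=t\psi(1-v)+\psi(v-2),\qquad \phi_N(t)=-\frac1a\log\E e^{-af_t},\qquad J(t)=\min_{0\le v\le1}\{t\psi(1-v)+I(v)\}.
\]
The minimizer $v_t$ is the unique solution of $t\psi'(1-v)=I'(v)$ in $(0,1)$, and $J'(t)=\psi(1-v_t)$. Moreover $J(0+)=0$, $J\le I(1)$ and $J(1)\ge I(1-\eps)$.

The function $\phi_N$ is nonnegative, nondecreasing and concave, and $\phi_N'(t)=\E_W\psi(1-v)$ for $W=e^{-af_t}$. For $f=f_t$, the only point allowed by parts (1) and (2) of Proposition \ref{prop: location} is $v=v_t$. (For the right tail, note that $|f_t'(x)|<\sqrt x$ when $x\ge1$.) Hence, for fixed $t>0$ and along any subsequence,
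\begin{equation}\label{eq: derivative}
\phi_N(t)\le\min\{C,\xi/a\}\quad\Longrightarrow\quad\phi_N'(t)\to J'(t).
\end{equation}

\emph{Upper bounds.} Since $f_t=0$ for $1\le v\le2$, we have $\prob(1\le v\le2)\le e^{-a\phi_N(t)}$. Along a subsequence where this probability exceeds $\max\{e^{-\xi},e^{-a}\}$, we may therefore use \eqref{eq: derivative} for all $t$. Fatou's lemma gives $\liminf\phi_N(1)\ge J(1)\ge I(1-\eps)$. As $\eps$ is arbitrary,
\[
\prob(1\le v\le2)\le e^{-(I(1)-o(1))a}+e^{-\xi}.
\]
For the left tail with $s^{3/2}>N^\tau$, take $a=N^{\tau/2}s^{3/2}$ instead. Part (3) of Proposition \ref{prop: location} replaces the conclusion of \eqref{eq: derivative} by $\liminf\phi_N'(t)\ge\psi(1)\ge\frac34$. The same argument gives $\prob(1\le v\le2)\le e^{-a/2}+e^{-\xi}$.

These bounds hold along every sequence $s\to\infty$ with $\kappa\le N^{-b/5}$. So they hold uniformly over the scales $s,2s,4s,\dots$ in this range. Summing over these $O(\log N)$ scales and using \eqref{eq: rough} proves \eqref{eq: right} and \eqref{eq: left}.

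\emph{Lower bounds.} Suppose that $aI(1)\le(1-\delta)\xi$. By the upper bounds $\prob(|v|\le1)\to1$, so $\phi_N(t)\le2t+o(1)$. Along a subsequence, $\phi_N$ converges to a concave nondecreasing function $\phi$ on $(0,\infty)$ with $\phi(0+)=0$. On the interval where $\phi<I(1)/(1-\delta)$, \eqref{eq: derivative} gives $\phi=J\le I(1)$. By continuity this interval is all of $(0,\infty)$. For $t=2/\eps$ we have $f_t\ge2$ when $v\le1-2\eps$. Hence
\[
\prob(v\ge1-2\eps)\ge e^{-a\phi_N(t)}-e^{-2a}\ge e^{-(I(1)+o(1))a}.
\]
Apply this with $s/(1-2\eps)$ in place of $s$, and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: main} and \ref{thm: lower}]
By Lemma \ref{lem: cramer}, for small $\delta$ the condition \eqref{eq: xi} holds with $\xi=(1-C\delta)\cI$, where $C$ does not depend on $\delta$. Proposition \ref{prop: tails} gives Theorem \ref{thm: lower} with $c=\tau/3$. Letting $\delta\to0$, it also gives the upper bounds in Theorem \ref{thm: main}. It gives the lower bound when $\frac23s^{3/2}\le(1-2\delta)\xi$. For the remaining $s$ it suffices to show that, for $\kappa=o(1)$,
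\begin{equation}\label{eq: hub}
\prob(\lambda_1-\cL\ge\kappa)\ge\tfrac12\,\prob(2+\delta\le\alpha_1\le3).
\end{equation}
Indeed, the right side is at least $e^{-(1+C\delta)\cI}$ by Lemma \ref{lem: cramer}, and $\delta$ is arbitrary.

Fix $z=2+\eta+\ii\eta$ with $\eta>0$ so small that $(2+\delta)\Re\msc(z)>2+2\eta$. By Proposition \ref{prop: local} with $W=1$ and Lemma \ref{lem: edge}, the minor $H^{(1)}$ has the following properties with probability $1-o(1)$. First, $\max_j|G^{(1)}_{jj}(z)-\msc(z)|=o(1)$. Second, $\cL=2+o(1)$ for every choice of the first row with $\alpha_1\le3$. This event is independent of $\alpha_1$. By Lemma \ref{lem: LDE} with $S=\{1\}$, $r=r_0$ and $\Gamma=1/\eta$, the bound \eqref{eq: LDE} fails with probability at most $N^{-r_0}=o(e^{-2\cI})$.

If these properties and \eqref{eq: LDE} hold and $2+\delta\le\alpha_1\le3$, then $1/G_{11}(z)=z-\alpha_1\msc(z)+o(1)$ has negative real part. So $\Re G_{11}(z)<0$, which forces $\lambda_1>2+\eta$. This proves \eqref{eq: hub}.
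\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: log}]
Truncate the entries at $q^{-1/2}$, then recenter them and rescale to variance $1/N$. For any fixed $D$, with probability $1-N^{-D}$ this changes each entry by at most $N^{-D}$. The same then holds for the eigenvalues and for $\cL$, by Lemma \ref{lem: edge}. The new matrix satisfies Definition \ref{def: H} with parameters $\sqrt q$ and $b/2$, apart from the lower bound on the fourth moment. By Bernstein's inequality it satisfies \eqref{eq: xi} with $\xi=\delta q$ for a small $\delta$. Apply Proposition \ref{prop: tails} with $s^{3/2}=(1+o(1))t\log N$.
\end{proof}

\appendix

\section{Asymptotics of the random edge}

We regard $(\cL,g,w)$ as a polynomial function of $V$.

\begin{lemma}\label{lem: edge}
Let $V,V'$ be complex symmetric matrices whose absolute row sums are at most $5$.
\begin{enumerate}
\item We have $|\cL|+|g|_\infty+|w|_\infty\lesssim1$ and
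\[
|\cL(V)-\cL(V')|+|g(V)-g(V')|_1\lesssim\frac1N\sum_{i,j}|V_{ij}-V'_{ij}|.
\]
If the absolute row sums are at most $4$, then derivatives of fixed positive order in the entries of $V$ are $O(1)$ for $w_i$, and $O(1/N)$ for $\cL$ and $\av g$.
\item If $\|V-\Pi\|+\max_{i,j}|V_{ij}|\le\eps\le1$, then $|\cL-2|\lesssim\eps$. If also $|\alpha-1|_\infty\le\eps$, then
\[
|g-1|_\infty+|w-1|_\infty\lesssim\eps,\qquad |P(\cL,g)|_2+|P'(\cL,g,w)|_2\lesssim\eps^\ell .
\]
\end{enumerate}
\end{lemma}

We apply (2) with $\eps=3q^{-1/2}$. Then $\eps^\ell\lesssim N^{-2}$, even when $b$ is replaced by $b/2$ as in Corollary \ref{cor: log}.

\begin{proof}
Each of $P_i,P_i'$ is a polynomial in $(L,g_i,w_i)$ plus a sum $\sum_jV_{ij}\pi(V_{ij},g_i,g_j,w_i,w_j)$ with a fixed polynomial $\pi$. So on sets bounded in $|\cdot|_\infty$, the map $(L,g,w)\mapsto(P,P')$ is bounded. By Schur's test it is Lipschitz there in each of $|\cdot|_1$, $|\cdot|_2$, $|\cdot|_\infty$. Changing $V$ to $V'$ changes it by $O(N^{-1}\sum|V_{ij}-V_{ij}'|)$ in $|\cdot|_1$. Induction over the $\ell$ steps and Cauchy's estimates prove (1).

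At the starting point, $P=\alpha-1+O(\eps)$ and $P'=2(\alpha-1)+O(\eps)$ entrywise, and $|\alpha-1|_2\le\|V-\Pi\|$. By the Lipschitz bounds, all iterates are within $O(\eps)$ of $(2,1,1)$ in $|\cdot|_2$. If $|\alpha-1|_\infty\le\eps$, the same holds in $|\cdot|_\infty$. In that neighborhood the Jacobian of $(P,P')$ differs by $O(\eps)$, as an operator for the norm $|\cdot|_2$, from
\[
(\dot L,\dot g,\dot w)\longmapsto\big(-\dot L-(1-\Pi)\dot g,\ \ -\dot L-(1-\Pi)\dot w+2\Pi\dot g\big).
\]
This map sends the increment in \eqref{eq: newton} to $-(P,P')$. So each step multiplies $|P|_2+|P'|_2$ by $O(\eps)$.
\end{proof}

\section{Large deviation estimates}\label{app: LDE}

We use Talagrand's inequality \cite{Ta95}: for an event $\mathcal B$ in a product probability space,
\begin{equation}\label{eq: talagrand}
\prob(\mathcal B)\,\prob(d(\cdot,\mathcal B)\ge t)\le e^{-t^2/4},\qquad d(y,\mathcal B)=\sup_{\beta\ge0,\ \|\beta\|\le1}\ \inf_{y'\in\mathcal B}\sum_{i:\,y_i\ne y_i'}\beta_i .
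\end{equation}
Consequently, a convex $1$-Lipschitz function of independent variables bounded by $\varrho$ exceeds its median by $t$ with probability at most $2e^{-ct^2/\varrho^2}$.

\begin{proof}[Proof of Lemma \ref{lem: omega}]
By \cite[Lemmas 4.3 and 4.4, Theorem 2.12 and Remark 2.15]{EKYY13}, with probability $1-o(1)$ we have $\|H\|\le2+q^{-1/3}$, and the empirical distribution function of $H$ is uniformly within $O(1/q)$ of that of the semicircle law. (Our different assumption on the diagonal moves the eigenvalues by $O(1/q)$ only.)

The bound on $\max_i\alpha_i$ follows from \eqref{eq: xi}. Convex concentration gives $\prob(\|H\|\ge3+t)\le2e^{-ct^2q^2}$, which determines $C_0$.

The number of eigenvalues above $2-N^{-b/4}$ has mean at least $cN^{1-3b/8}$, and it changes by at most $2$ when one vector $(h_{ij})_{j\le i}$ is changed. By the bounded differences inequality, it is less than $k$ with probability at most $\exp(-cN^{1-3b/4})$.

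The matrix Bernstein inequality \cite[Section 5.4]{Ve18} gives $\E\|V-\Pi\|\lesssim\sqrt{\log N}/q$. Since $V_{ij}\le K^2/q^2$, convex concentration gives $\prob(\|V-\Pi\|>q^{-1/2})\le2e^{-cq^3}$.

Finally, for a set $T$ of $\lceil q\rceil$ indices, Bernstein's inequality gives
\[
\prob\Big(\Big|\sum_{j\in T}(\alpha_j-1)\Big|\ge q^{3/4}\Big)\le2e^{-cq^{5/2}}.
\]
By a union bound, outside a negligible event at most $2\lceil q\rceil$ indices have $|\alpha_j-1|>q^{-1/4}$. When all degrees are at most $2$, these indices contribute $O(1/q)$ to $\sum_jV_{ij}|\alpha_j-1|$, and the others at most $2q^{-1/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: LDE}]
Put $X=H_{S^cS}$, $R=G^{(S)}$, $\eta=\Im z$ and $p=(D+2)r\log N$. For a real unit vector $v\in\R^S$ let
\[
y=Xv,\qquad Z=y^TRy-\sum_{i,j}v_i^2X_{ji}^2R_{jj}.
\]
By \eqref{eq: schur}, Markov's inequality and a net of at most $9^r$ vectors $v$, it suffices to bound the $L^p$ norms of $v^TH_{SS}v$ and $Z$ by $O(\sqrt r/q+N^{-\tau/4})$.

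Each entry $h$ satisfies
\begin{equation}\label{eq: mgf}
\log\E e^{th}\le\min\Big\{\frac{Kt^2}Ne^{K|t|/q},\ \frac{Ct^2}{q^2\log N}\Big\}.
\end{equation}
The first bound is Taylor's formula. The second follows from it if $K|t|/q\le b\log N$, and from $|th|\le K|t|/q$ otherwise. Hence $\|v^TH_{SS}v\|_{L^p}\lesssim\sqrt r/q$. The coordinates of $y$ are independent and also satisfy \eqref{eq: mgf}.

We claim that for every deterministic vector $\mathbf c$,
\begin{equation}\label{eq: linear}
\|y^T\mathbf c\|_{L^p}\lesssim\beta_1\|\mathbf c\|_{(r)}+\beta_2\|\mathbf c\|,\qquad \beta_1=\frac{\sqrt r}q,\quad \beta_2=N^{\tau/8}\sqrt{\frac rN}.
\end{equation}
We may take $\mathbf c$ real. Let $t=\pm p/(C_1\beta_1\|\mathbf c\|_{(r)}+\beta_2\|\mathbf c\|)$ with $C_1$ large. By the second bound in \eqref{eq: mgf}, the $r$ largest coordinates of $\mathbf c$ contribute at most $p$ to $\log\E e^{ty^T\mathbf c}$. The other coordinates satisfy $|\mathbf c_j|\le\|\mathbf c\|_{(r)}/\sqrt r$, so $K|t\mathbf c_j|/q\le\frac\tau8\log N$. By the first bound they contribute at most $Kp^2N^{-\tau/8}/r\le p$. This proves \eqref{eq: linear}.

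The variable $Z$ is the off-diagonal part of a quadratic form in the independent centered entries of $X$. The decoupling inequality \cite[Theorem 6.1.1 and Remark 6.1.3]{Ve18} gives $\|Z\|_{L^p}\lesssim\|y^TRy'\|_{L^p}$, where $y'$ is an independent copy of $y$. By \eqref{eq: linear},
\[
\|Z\|_{L^p}\lesssim\beta_1\big\|\,\|Ry\|_{(r)}\big\|_{L^p}+\beta_2\big\|\,\|Ry\|\,\big\|_{L^p}.
\]
We have $\|Ry\|_{(r)}\le2\max_{\mathbf c}|y^TR\mathbf c|$, where $\mathbf c$ runs over a net of at most $(25N)^r\le e^p$ complex unit vectors, each with at most $r$ nonzero coordinates. For these, $\|R\mathbf c\|_{(r)}\le\Gamma$ and $\|R\mathbf c\|^2=|\Im\mathbf c^*R\mathbf c|/\eta\le\Gamma/\eta$. So \eqref{eq: linear} gives $\|\,\|Ry\|_{(r)}\|_{L^p}\lesssim\beta_1+\beta_2/\sqrt\eta$.

Also $\eta\|Ry\|^2=|\Im y^TRy|\le|Z|+\Gamma\sum_iv_i^2\alpha_i$, and $\|\alpha_i\|_{L^p}\lesssim1+p/q^2\lesssim\log N$ by Bernstein's inequality. Since $\beta_2/\sqrt\eta\le2N^{-3\tau/8}$, we arrive at
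\[
\|Z\|_{L^p}\lesssim\beta_1^2+N^{-3\tau/8}\big(\|Z\|_{L^p}+\log N\big)^{1/2}.
\]
Hence $\|Z\|_{L^p}\lesssim\beta_1^2+N^{-\tau/4}$.
\end{proof}

\begin{lemma}\label{lem: cramer}
We have $\cI\asymp q^2$. There is $C=C(K)$ such that, for every fixed $0<\delta<1/4$,
\[
\prob(\alpha_1\ge2-\delta)\le e^{-(1-C\delta)\cI},\qquad \prob(2+\delta\le\alpha_1\le3)\ge e^{-(1+C\delta)\cI}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal K(t)=q^{-2}\log\E e^{tq^2\alpha_1}$, so that $\mathcal K(0)=0$ and $\mathcal K'(0)=1-1/N$. The derivative $\mathcal K''(t)$ is $(N-1)q^2$ times the variance of $h_{12}^2$ under the law tilted by $e^{tq^2h_{12}^2}$. By Definition \ref{def: H}, $1/(2K)\le\mathcal K''\le C$ on $[0,6K]$. So for $y\in[1,3]$ the equation $\mathcal K'(t_y)=y$ has a solution in $[0,6K]$. The function $\mathcal K^*(y)=yt_y-\mathcal K(t_y)$ is $6K$-Lipschitz, and $\mathcal K^*(2)=\cI/q^2\asymp1$.

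The first estimate is Chernoff's bound with $t=t_2$. For the second, tilt by $e^{t_yq^2\alpha_1}$ with $y=2+2\delta$. Under the tilted law $\alpha_1$ has mean $y$ and variance $O(q^{-2})$. Hence $\prob(|\alpha_1-y|\le\delta)\ge\frac12\exp(-q^2(\mathcal K^*(y)+\delta t_y))$.
\end{proof}

\end{document}
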